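\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\GGm}{\mathbb{G}_m}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\git}{/\!\!/}
\newcommand{\dto}{\dashrightarrow}

\begin{document}
\title[Factorization of torus-equivariant birational maps]{Factorization of torus-equivariant birational maps in arbitrary characteristic}
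\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study torus-equivariant birational maps between smooth projective varieties over an algebraically closed field of any characteristic. If general orbits have codimension at most two, we factor such a map, in any dimension, into equivariant blow-ups and blow-downs with smooth centers. For threefolds we prove \emph{strong} factorization: all blow-ups can be made to precede all blow-downs. The method uses Luna's fundamental lemma to transport constructions from characteristic zero, and it also produces factorizations over $\ZZ$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The factorization problem}
Let $\phi\colon X_1\dto X_2$ be a birational map of smooth projective varieties. A \emph{weak factorization} writes $\phi$ as a composition of blow-ups with smooth centers and of their inverses. Let us call a composition of blow-ups with smooth centers a \emph{tower}. A \emph{strong factorization} of $\phi$ is a pair of towers
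$$X_1\longleftarrow X_3\longrightarrow X_2$$
that induces $\phi$. In characteristic zero, weak factorizations always exist \cite{AKMW,W03}, and strong ones exist in dimension three \cite{TZ}. Which of these statements survive in positive characteristic?

\subsection{The context}\label{context}
We treat maps that commute with a torus action, and we assume no unproved form of resolution of singularities. Our conventions are the following.
\begin{enumerate}
\item $k$ is an algebraically closed field of arbitrary characteristic, and the base ring $R$ is $k$ or $\ZZ$. A \emph{variety} is an integral separated flat $R$-scheme of finite type. Smoothness and properness are relative to $R$.
\item Tori are split. A \emph{projective $T$-variety} is required to admit a $T$-linearized ample line bundle. For normal varieties over $k$ this is automatic \cite{Sum}.
\item The \emph{complexity} of a faithful action of $T$ on $X$ over $k$ is $\dim X-\dim T$.
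\item A birational map is \emph{factorizable} if it has a weak factorization through smooth proper varieties. It is \emph{$T$-factorizable} if all steps can be chosen $T$-equivariant.
\end{enumerate}

\subsection{The main result}

\begin{theorem}[See Theorems \ref{weakth}, \ref{torth} and \ref{strongth}]\label{mainth}
Let $X_1$ and $X_2$ be smooth projective varieties over $k$ with faithful actions of a torus $T$, and let $\phi\colon X_1\dto X_2$ be an equivariant birational map.

(i) If the complexity is at most two, then $\phi$ is $T$-factorizable.

(ii) Assume that the complexity is two and that each $X_i$ has a rational quotient map to a projective surface which is a morphism. Then there are equivariant towers $X'_i\to X_i$ such that $X'_1\dto X'_2$ is toroidal.

(iii) If $\dim X_i=3$ and $T\neq 1$, then $\phi$ has a strong factorization.
\end{theorem}

The dimension in (i) and (ii) is arbitrary. More generally, we reduce equivariant weak factorization in complexity $c$ to two statements about $c$-dimensional varieties without a group action: weak factorization and embedded resolution of divisors.

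\subsection{Comparison with the literature}
Abramovich and Temkin proved Luna's fundamental lemma for diagonalizable groups \cite{AT-Luna} and a torification theorem \cite{AT-tor} on the way to weak factorization for schemes \cite{AT-fact}. Outside characteristic zero, their factorization theorem is conditional on functorial resolution. The unconditional cases we know from the literature include surfaces and toric or toroidal maps \cite{Mor,W97}. Equivariant resolution of varieties with torus action in positive characteristic is studied in \cite{MN}.

Tschinkel and Zhang \cite{TZ} proved Oda's strong factorization conjecture for three-dimensional fans. They pass to arbitrary threefolds through Cutkosky's toroidalization \cite{Cut}, which requires characteristic zero. We use their theorem on fans, and part (ii) replaces \cite{Cut}.

Several ideas below are borrowed. Gluing toric constructions along valuations that do not depend on coordinates is W{\l}odarczyk's method of stable valuations \cite{W03}. Testing a canonical construction against additive coordinate changes appears there and in \cite{AKMW}. Proposition~\ref{resprop} is a form of the known resolution of locally toric singularities \cite{W03,AT-tor}, and over $k$ Theorem~\ref{gitth} is close to W{\l}odarczyk's $\pi$-desingularization of smooth cobordisms. We prove both in order to have them equivariantly and over $\ZZ$. Section~\ref{cutsec} uses the cuts of Lerman \cite{Ler} and Edidin--Graham \cite{EG}, and variation of quotients as in \cite{GS,Tha}.

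\subsection{Further directions}
Our results fall short of the two general problems behind them: we prove neither factorization of arbitrary birational maps in positive characteristic, nor strong factorization in dimension greater than three. Also, in contrast to \cite{AKMW}, our centers may meet the locus where $\phi$ is an isomorphism, and in (i) the intermediate varieties are only shown to be proper. It would be good to remove the hypothesis on quotient maps from (ii). We do so only in dimension three.

\subsection{Auxiliary results}
The following results hold for $R=\ZZ$ as well as $R=k$, and they put no bound on the complexity.

\subsubsection{Variation of quotients}
The quotients met between two smooth ones are usually singular. This turns out to be harmless.

\begin{theorem}[See Theorem \ref{gitth}]
Let $B$ be a smooth projective $\GGm$-variety. Consider two non-empty semistable loci, defined by twists of one linearized ample bundle, on which $\GGm$ acts freely. Then the birational map between their quotients is factorizable.
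\end{theorem}

\subsubsection{The source of an action}
The \emph{source} of a $\GGm$-action is the fixed component whose conormal weights are all positive.

\begin{theorem}[See Theorem \ref{sourceth}]
(i) An equivariant birational map of smooth projective $\GGm$-varieties is factorizable if it is an open embedding near the source.

(ii) A smooth projective $\GGm$-variety over $\ZZ$ whose source is $\Spec\ZZ$ is obtained from a projective space by blow-ups and blow-downs with centers smooth over $\ZZ$.
\end{theorem}

\section{Charts and stable modifications}\label{chartsec}
A toric construction over $\CC$ makes sense over any ring. In this section we show that if it respects equivariant coordinate changes over $\CC$, then it can be carried out on a smooth $T$-variety over $R$ independently of coordinates.

\subsection{Linear models}

\subsubsection{The definition}\label{models}
Let $L$ be a finitely generated abelian group with Cartier dual $\bfD_L$, and let $\chi=(\chi_1,\dots,\chi_r)\in L^r$. Write $\chi(m)=\sum m_i\chi_i$. Giving $x_i$ the degree $\chi_i$ defines an action of $\bfD_L$ on $V=\Spec R[x_1,\dots,x_r]$. By $Q$ we denote one of the following simplicial toric varieties:
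\begin{itemize}
\item[(a)] $V$;
\item[(b)] $V\git\bfD_L$, when $L$ is finite;
\item[(c)] $Q_\pm=V_\pm/\GGm$, when $L=\ZZ$ and the $\chi_i$ are non-zero and take both signs. Here $V_\pm$ is the union of the sets $\{x_j\neq0\}$ with $\pm\chi_j>0$.
\end{itemize}
A \emph{modification} of $Q$ is the toric morphism given by a projective subdivision of its fan. It is defined over $R$ and over $\CC$ alike.

A vector $\nu\in\QQ_{\ge0}^r$ defines a monomial valuation on $V$, and every toric divisorial valuation with a center on $Q$ is the restriction of such a valuation. For $Q_\pm$ we always choose $\nu$ so that $\nu_j=0$ for some $j$ with $\pm\chi_j>0$.

\subsubsection{Stability}
We call $\nu$ \emph{stable} if
$$\langle\nu,m\rangle\ge\nu_i\quad\text{whenever }0\neq m\in\NN^r\text{ and }\chi(m)=\chi_i .$$
A modification is \emph{stable} if the valuations of its exceptional divisors come from stable vectors.

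Let $\Gamma$ be the group of automorphisms of $V_\CC$ generated by the diagonal torus and the substitutions $x_i\mapsto x_i+cx^m$, where $c\in\CC$, $0\ne m\in\NN^r$, $m_i=0$ and $\chi(m)=\chi_i$. It commutes with $\bfD_L$, so it acts on $Q_\CC$.

\begin{lemma}\label{stablem}
If the action of $\Gamma$ lifts to a modification $Q'_\CC\to Q_\CC$, then the modification is stable.
\end{lemma}
\begin{proof}
The group $\Gamma$ is generated by divisible groups, so it acts trivially on the finite set of exceptional divisors. Hence the valuation $\nu$ of such a divisor is invariant. Let $m\neq0$ satisfy $\chi(m)=\chi_i$. If $m_i>0$, the required inequality is clear. If $m_i=0$, then $w=x^m/x_i$ is a rational function on $Q_\CC$, and the substitution $x_i\mapsto x_i+x^m$ takes it to $w/(1+w)$. If $\nu(w)$ were negative, the latter function would have value zero. So $\nu(w)\ge0$.
\end{proof}

\subsection{Charts}

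\subsubsection{The definition}
Let $T=\bfD_\Lambda$ be a torus. Let $U$ be a smooth variety with a relatively affine $T$-action \cite[\S5.1]{AT-Luna} and quotient $Y=U\git T$. A \emph{chart} on $U$ consists of homogeneous functions $x_1,\dots,x_r$ and homogeneous units $u_1,\dots,u_s$ such that the morphism $U\to\bbA^r\times\GGm^s$ is \emph{strongly smooth}. This means that it is the base change of the morphism of quotients, and that the latter is smooth. The \emph{type} of the chart is $(L,\chi)$, where $L=\Lambda/\langle\deg u_j\rangle$ and $\chi_i$ is the class of $\deg x_i$.

To \emph{shrink} a chart is to restrict it to the preimage of an open subset of $Y$. Two more operations produce charts. One may pass to $\{x_i\neq0\}$ and list $x_i$ among the units; this is a base change. One may also omit an $x_i$ with $\chi_i=0$, because it splits off a factor $\bbA^1$ with trivial action. Such an $x_i$ will always be multiplied by units so as to have degree zero.

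\subsubsection{Centered charts and frames}
Let $y\in Y$, and let $O$ be the closed orbit of the fiber over $y$. A chart is \emph{centered} at $y$ if all $x_i$ vanish on $O$. Then $\bfD_L$ is the stabilizer of $O$. Moreover, the non-zero $\chi_i$ are the non-trivial characters of $\bfD_L$ on $\Omega_{U/R}\otimes k(b)$ for $b\in O$, with multiplicities, so they do not depend on the chart.

A chart is \emph{reduced} if all $\chi_i$ are non-zero. In this case the $x_i$ generate the ideal of the fixed scheme of $\bfD_L$. For $R=k$ and $y$ closed, a centered chart is a \emph{frame} if the $x_i$ generate the ideal of $O$. We call these $x_i$ the \emph{parameters}, and their divisors the \emph{coordinate divisors}. For a frame, the morphism $Y\to V\git\bfD_L$ is \'etale.

\begin{lemma}\label{chartlem}
After shrinking around $y$, there is a reduced chart centered at $y$. If $R=k$ and $y$ is closed, the functions $x_i$ of any chart centered at $y$ are among the parameters of a frame.
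\end{lemma}
\begin{proof}
We may take $U$ affine. Then $O=\Spec k(y)[\Lambda']$, where $\Lambda'$ consists of the degrees of homogeneous functions not vanishing on $O$. Set $L=\Lambda/\Lambda'$, and choose such functions $u_j$ whose degrees form a basis of $\Lambda'$. Fix $b\in O$. Choose homogeneous $x_i$ whose differentials form a basis of the sum of the non-trivial $\bfD_L$-eigenspaces of $\Omega_{U/R}\otimes k(b)$. They vanish on $O$, since their degrees are not in $\Lambda'$. The $du_j$ lie in the trivial eigenspace, and they are independent because they restrict to a basis of $\Omega_{O/k(y)}$.

A $T$-stable open set containing $O$ contains the preimage of a neighborhood of $y$. So, after shrinking, we have a smooth morphism $U\to\bbA^r\times\GGm^s$. It takes $O$ into a closed orbit with the same stabilizer, and this stabilizer acts trivially on the relative differentials at $b$. Under these conditions Luna's fundamental lemma \cite[Lemma 5.6.2]{AT-Luna} says that the morphism is strongly equivariant over $y$ and that its quotient is formally smooth at $y$. All schemes are of finite type, so it is strongly smooth over a neighborhood of $y$.

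For the second claim, replace the $u_j$ by Laurent monomials so that some have degree zero and the others have independent degrees. Discard those of degree zero. The morphism $Y\to V\git\bfD_L$ is smooth. Add to the $x_i$ functions on $Y$ that restrict to regular parameters of its fiber at $y$, and shrink.
\end{proof}

\subsubsection{Pulling back modifications}
For $T=\GGm$, let $U_\pm\subset U$ be the open set where some homogeneous function of positive (resp.\ negative) degree, defined locally over $Y$, does not vanish. In the three cases of \S\ref{models} set $Q_U=U$, $Q_U=Y$ and $Q_U=U_\pm/\GGm$. In the last case we take $T=\GGm$ and $s=0$. A chart gives a smooth morphism $Q_U\to Q$, along which we pull back modifications.

Let $\cI_{\nu,c}\subset\cO_U$ be the ideal generated by the monomials $x^m$ with $\langle\nu,m\rangle\ge c$. The valuation ideal $\{\nu\ge c\}$ of $Q$ pulls back to $\cI_{\nu,c}$ in case (a). In cases (b) and (c) it pulls back to the degree zero part of $\cI_{\nu,c}$ on $U$ and on $U_\pm$, respectively.

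\begin{proposition}\label{indep}
Consider two charts on $U$ of the same type whose functions $x_i$ and $x'_i$ generate the same ideal. For stable $\nu$ they define the same ideals $\cI_{\nu,c}$. Furthermore, the two pullbacks of a stable modification are isomorphic over $Q_U$.
\end{proposition}
\begin{proof}
We may assume that $U=\Spec A$. Then $A$ is generated over $A_0$ by the $x_i$ and $u_j^{\pm1}$. Since $x'_i$ is homogeneous and lies in $(x_1,\dots,x_r)$, it is an $A_0$-combination of monomials $x^mu^n$ with $m\neq0$ and $\chi(m)=\chi_i$. Stability gives $x'_i\in\cI_{\nu,\nu_i}$. Hence $\cI'_{\nu,c}\subseteq\cI_{\nu,c}$, and equality follows by symmetry.

As $Q$ is simplicial, any modification has a relatively ample divisor supported on the exceptional divisors. So it is the blow-up of an intersection of valuation ideals $\{\nu\ge c_\nu\}$, taken over these divisors. If the modification is stable, this ideal has the same pullback in both charts. Blow-ups commute with flat base change, so we are done.
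\end{proof}

\subsection{Input from characteristic zero}
The following theorems will be applied to toric varieties only.

\begin{theorem}\label{char0}
Over $\CC$ the following hold.

(i) {\rm\cite[Theorem 3.36]{Kol}} Every variety $Z$ has a projective resolution $\rho(Z)\to Z$ which is an isomorphism over the smooth locus and commutes with smooth morphisms.

(ii) {\rm\cite[Theorem 3.35]{Kol}} To every generically non-zero ideal on a smooth, possibly disconnected, scheme of finite type one can assign a tower making the ideal invertible, with centers over its zero locus. This assignment commutes step by step with smooth surjective morphisms.

(iii) {\rm\cite[Theorem 1.3.3]{AT-fact}} Let $Z$ and its blow-up $Z'$ along an ideal $I$ be smooth. Then $Z'\to Z$ has a weak factorization whose terms are blow-ups of $Z$ along ideals $J_i$. Each $J_i$ is trivial wherever $I$ is, and it is preserved by every automorphism of $Z$ that preserves $I$.
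\end{theorem}

\section{Quotients by $\GGm$}
In this section $G=\GGm$. Until \S\ref{projsec}, $U$ is a smooth variety with a relatively affine $G$-action, and $Y=U\git G$.

\subsection{Finite stabilizers}
For finite $L$, the group $\Gamma$ acts on $\rho(V_\CC\git\bfD_L)$. So this resolution is toric, and it is stable by Lemma~\ref{stablem}. We denote the corresponding smooth toric variety over $R$ by $\rho(V\git\bfD_L)$, and we define $\rho(Q_\pm)$ in the same way.

\begin{proposition}\label{resprop}
Assume that all stabilizers are finite. There is a proper birational morphism $\rho(Y)\to Y$, with $\rho(Y)$ smooth, which is the pullback of $\rho(V\git\bfD_L)$ in every chart with finite $L$. It is an isomorphism if the action is free.
\end{proposition}
\begin{proof}
By Lemma~\ref{chartlem}, it suffices to show that two such charts give the same pullback near a point $y$. If $x_i$ does not vanish on the orbit over $y$, list it among the units. Then omit the $x_i$ whose character is trivial. The first operation replaces $V\git\bfD_L$ by an open subset and removes a factor $\GGm$; the second removes a factor $\bbA^1$. By Theorem~\ref{char0}(i), neither changes the pullback near $y$. Now both charts are reduced and centered at $y$, so after reordering Proposition~\ref{indep} applies. If the action is free, these charts have $r=0$.
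\end{proof}

\subsection{Crossing a wall}

\begin{proposition}\label{wallprop}
Assume that $U_-$ and $U_+$ are non-empty. Then $\rho(U_-/G)\dto\rho(U_+/G)$ has a weak factorization through smooth varieties proper over $Y$.
\end{proposition}
\begin{proof}
We begin with a linear model of type (c) over $\CC$. Let $W$ be the result of applying $\rho$ to the closure of the graph of $\rho(Q_-)\dto\rho(Q_+)$. It carries an action of $\Gamma$. Since $\rho(Q_\pm)$ is smooth, $W\to\rho(Q_\pm)$ is the blow-up of the direct image of $\cO_W(-E_\pm)$ for some exceptional divisor $E_\pm$. This ideal is $\Gamma$-invariant, because $\Gamma$ fixes every exceptional prime divisor. Theorem~\ref{char0}(iii) now gives a weak factorization
$$\rho(Q_-)=Z_0\dto\cdots\dto Z_l=W\dto\cdots\dto Z_m=\rho(Q_+)$$
on which $\Gamma$ acts. Thus it is toric and makes sense over $R$. By Lemma~\ref{stablem}, $Z_j$ is a stable modification of $Q_-$ for $j\le l$, and of $Q_+$ for $j\ge l$. All $Z_j$ coincide over the complement of the origin of $V\git G$.

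We return to $U$. The fixed scheme $U^G$ embeds in $Y$ as a closed subscheme, and over its complement $U_-=U=U_+$. Let $F$ be a connected component of $U^G$. Cover it by reduced charts centered at its points and missing the other components. They all have the same type $(\ZZ,\chi)$ up to order. Both signs occur in $\chi$, because $U_-$ and $U_+$ are dense.

By Proposition~\ref{indep}, the pullbacks of $Z_j$ glue to a smooth variety over a neighborhood $\Omega\subset Y$ of $F$. In each chart, consecutive varieties differ by a blow-up with smooth center. We may ignore centers of codimension one. The center is then the reduced fundamental locus, so the centers glue as well.

Applying Proposition~\ref{resprop} to the charts $\{x_i\neq0\}$, we see that the first and last varieties are the restrictions of $\rho(U_-/G)$ and $\rho(U_+/G)$. All the varieties coincide over $\Omega\smallsetminus F$, so the factorization extends trivially over $Y\smallsetminus F$. It remains to treat the components $F$ one after another.
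\end{proof}

\subsubsection{Equivariance}\label{equivsec}
Suppose that a torus $\mathbb T\supset G$ acts on $U$ and that $Y$ is covered by $\mathbb T$-stable affine open sets. The same then holds for $U_\pm/G$. In the proof of Lemma~\ref{chartlem} one can choose the $x_i$ and $u_j$ to be $\mathbb T$-homogeneous, and the largest open set over which they form a chart is $\mathbb T$-stable. In such charts $\mathbb T$ acts through the torus of the linear model. Hence the constructions of Propositions~\ref{resprop} and \ref{wallprop} are $\mathbb T$-equivariant.

\subsection{Projective quotients}\label{projsec}

\subsubsection{Semistable loci}
Let $B$ be a smooth projective $\mathbb T$-variety with a linearized ample bundle $\cL$, and let $G\subset\mathbb T$. A section of $\cL^n$, $n>0$, of $G$-degree $w$ has \emph{slope} $w/n$. Choose finitely many $\mathbb T$-homogeneous generators of the section ring. For $b\in B$ let $I(b)$ be the convex hull of the slopes of the generators that do not vanish at $b$. For $t\in\QQ$ the semistable locus is
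$$B_t=\{b\in B: t\in I(b)\}.$$
It is covered by the affine non-vanishing loci of the monomials of slope $t$ in the generators. The action on it is relatively affine, and $B_t\git G$ is projective. The set $B_t$ changes only at the slopes of the generators, and $(B_t)_\pm=B_{t\pm\varepsilon}$ for small $\varepsilon>0$.

\begin{theorem}\label{gitth}
If $G$ acts freely on the non-empty sets $B_t$ and $B_{t'}$, then the map $B_t/G\dto B_{t'}/G$ is $\mathbb T$-factorizable.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{wallprop} and \S\ref{equivsec} to $U=B_\tau$, for each slope $\tau$ of a generator between $t$ and $t'$. At the two ends $\rho$ is the identity.
\end{proof}

\section{Weak factorization}

\subsection{Cutting down to the source}\label{cutsec}

\subsubsection{The source}
Let $X$ be a smooth projective variety with a non-trivial action of $G=\GGm$. Let $[t_0,t_1]$ be the interval $I(b)$ of its generic point, and set $X^+=X_{t_0}$. The affine pieces of $X^+$ are non-negatively graded, so $F=(X^+)^G$ is isomorphic to $X^+\git G$. Hence $F$ is irreducible and projective. It is smooth by Lemma~\ref{chartlem}, and its conormal weights are positive.

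Conversely, if a fixed component in $X_t$ has positive conormal weights, then $(X_t)_-$ is not dense, so $t=t_0$. Thus $F$ is the only such component; it is the \emph{source}. Every $G$-stable neighborhood of $F$ contains $X^+$.

\subsubsection{Making the source a divisor}\label{euclid}
Let $a_1\le\dots\le a_r$ be the conormal weights of $F$, and suppose that $r\ge2$. After blowing up $F$, the weights at the new source are $a_1$ and the non-zero differences $a_i-a_1$. Their sum has dropped, so after finitely many such blow-ups $r=1$.

The affine pieces of $X^+$ are then generated over their degree zero parts by the conormal bundle $\cN$ of $F$, by the graded Nakayama lemma. So $X^+=\Spec_F\operatorname{Sym}\cN$. Dividing $G$ by the kernel of the action, we may assume that $\cN$ has weight one.

\begin{proposition}\label{cutprop}
In this situation, the map $X\dto\PP_F(\cN\oplus\cO)$ which is the identity on $X^+$ is factorizable. If $X$ is a projective $T$-variety with $G\subset T$, the map is $T$-factorizable.
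\end{proposition}
\begin{proof}
Let $G$ act diagonally on $B=X\times\PP^1$, where the coordinate $z$ has degree one. On the second factor use the bundle $\cO(m)$ with $m>t_1-t_0$. Then $I(x,z)=I(x)+I(z)$, where $I(0)=\{0\}$, $I(\infty)=\{m\}$, and $I(z)=[0,m]$ otherwise.

For $t_1<t<t_0+m$ we get $B_t=X\times\GGm$, with quotient $X$. For $t'=t_0+\varepsilon$ we get $B_{t'}=(X^+\times\bbA^1)\smallsetminus(F\times0)$, with quotient $\PP_F(\cN\oplus\cO)$. Both actions are free, so Theorem~\ref{gitth} applies with $\mathbb T=T\times\GGm$.
\end{proof}

\begin{theorem}\label{sourceth}
(i) Let $\phi\colon X_1\dto X_2$ be an equivariant birational map of smooth projective $G$-varieties. If $\phi$ is an open embedding near the source of $X_1$, then it is $G$-factorizable.

(ii) Let $X$ be a smooth projective $G$-variety over $\ZZ$ with source $\Spec\ZZ$. Then there is a factorizable map $X\dto\PP^n_\ZZ$.
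\end{theorem}
\begin{proof}
Both claims are obvious for trivial actions, so we exclude these.

(i) The image of the source is a fixed component with positive weights, so it is the source of $X_2$. Hence $\phi$ identifies $X_1^+$ with $X_2^+$. The blow-ups of \S\ref{euclid} and the bundle of Proposition~\ref{cutprop} depend only on this open set.

(ii) Here $X^+$ is affine. Homogeneous lifts of a basis of the conormal module of the source generate its ring, so $X^+=\bbA^n_\ZZ$ with a diagonal action. The blow-ups of \S\ref{euclid} are toric over $\bbA^n_\ZZ$, and therefore $\PP_F(\cN\oplus\cO)$ is a smooth complete toric variety. Any two smooth complete fans in the same lattice are connected by smooth star subdivisions and their inverses \cite{Mor,W97}. These are defined over $\ZZ$.
\end{proof}

\begin{example}
Part (ii) applies to the flag schemes of split reductive groups. Part (i) applies to the inverse of the morphism from a Bott--Samelson variety onto the full flag variety, since this morphism is an isomorphism over the big cell.
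\end{example}

\subsection{Reduction to the quotient}
From now on $R=k$.

\subsubsection{Elementary transformations}\label{elem}
Let $E$ be a smooth divisor in a smooth proper variety $W$, and let $\cN$ be a line bundle. The natural map $\PP(\cN\oplus\cO)\dto\PP(\cN(E)\oplus\cO)$ is a blow-up followed by a blow-down. Both centers are coordinate sections over $E$.

It follows that a factorizable map $W\dto W'$ lifts to a factorizable map
$$\PP_W(\cN\oplus\cO)\dto\PP_{W'}(\cN'\oplus\cO)$$
for some $\cN'$. Indeed, a blow-up lifts by base change. Before a blow-down, we twist $\cN$ by the components of the exceptional divisor until it descends. This lifting respects the scaling of $\cN$, and also any torus for which the factorization and $\cN$ are equivariant. The same argument applies to fiber products of such bundles.

A \emph{standard model} over $W$ is a fiber product of bundles $\PP_W(\cN_i\oplus\cO)$, $1\le i\le d$, on which $\GGm^d$ acts by scaling the $\cN_i$.

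\begin{proposition}\label{standard}
Let $T=\GGm^d$ act faithfully on a smooth projective variety $X$. Then there is a $T$-factorizable map from $X$ to a standard model over a smooth projective variety.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $T=G\times T'$. The blow-ups of \S\ref{euclid} are $T$-equivariant, so by Proposition~\ref{cutprop} we may assume that $X=\PP_F(\cN\oplus\cO)$. The kernel of the action of $T$ on $F$ acts on $\cN$ by a faithful character, so it equals $G$. Thus $T'$ acts faithfully on $F$.

By induction and \S\ref{elem}, we may replace $F$ by a standard model for $T'$ over some $W$. The complement of its coordinate divisors is a $T'$-torsor over $W$. On this torsor the linearized bundle $\cN$ is pulled back from $W$. After twisting by the coordinate divisors, which are smooth and invariant, $\cN$ is pulled back from $W$ on all of $F$. We have reached a standard model for $T$.
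\end{proof}

\begin{theorem}\label{weakth}
Assume that, over $k$, birational maps of smooth projective $c$-folds are factorizable, and that every divisor on such a variety acquires simple normal crossings on a tower. Then every equivariant birational map of smooth projective $T$-varieties of complexity $c$ is $T$-factorizable. In particular, this holds unconditionally for $c\le2$.
\end{theorem}
\begin{proof}
By Proposition~\ref{standard}, we may assume that the two varieties are standard models over $c$-folds $W$ and $W'$. The given map induces a birational map $W\dto W'$, which is factorizable. By \S\ref{elem} we may assume that it is the identity. An equivariant birational map over $W$ is a translation by an element of $T(k(W))$. So it is given by rational isomorphisms $\cN_i\dto\cN'_i$. After base change to a tower over $W$, their divisors have smooth components. Elementary transformations along these components turn them into isomorphisms.

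For $c\le2$ both assumptions are classical in every characteristic.
\end{proof}

\section{Strong factorization}
In this section only blow-ups are allowed. Every closed point $b$ of a smooth $T$-variety over $k$ has a $T$-stable affine neighborhood in which its orbit is closed \cite{Sum}. A frame centered at this orbit will be called a \emph{frame at $b$}. Two frames at $b$ can be shrunk to a common domain, and then, after reordering, they satisfy the hypotheses of Proposition~\ref{indep}.

\subsection{Principalization of stable ideals}

\begin{proposition}\label{princ}
Let $I$ be an invariant ideal on a smooth $T$-variety $X$. Assume that each closed point has a frame in which $I$ is a finite intersection of ideals $\cI_{\nu,c}$ with $\nu$ stable. Then there is an equivariant tower $X'\to X$ making $I$ invertible, with centers over $V(I)$. In every frame, after shrinking, $X'$ is the pullback of a modification of $V$.
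\end{proposition}
\begin{proof}
By Proposition~\ref{indep}, $I$ has the same expression in all frames at $b$. This expression defines a monomial ideal $I_b$ on $V_\CC$. The first computation in the proof of that proposition shows that $I_b$ is $\Gamma$-invariant.

Cover $X$ by the domains of finitely many frames. If $b$ lies in one of them, we obtain a frame at $b$ by inverting the parameters that do not vanish at $b$ and applying Lemma~\ref{chartlem}. So $I_b$ arises from one of finitely many monomial ideals by setting some variables to $1$ and adding at most $\dim X$ dummy variables. Let $\mathcal F$ be the finite family of all pairs, consisting of an affine space and an ideal, obtained in this way.

Apply Theorem~\ref{char0}(ii) to the disjoint union of the members of $\mathcal F$. Each member receives a tower of a common length, with empty centers allowed. These towers are compatible, step by step, with inverting variables and with adding dummy variables. Indeed, given two smooth morphisms from one pair to the union, adjoining the identity of the union makes both of them surjective.

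The group $\Gamma$ acts on each stage of the tower of $I_b$. So the tower is toric, and its stages are stable by Lemma~\ref{stablem}. By Proposition~\ref{indep}, their pullbacks near $b$ do not depend on the frame at $b$. Together with the compatibility above, this shows that the towers over the covering frames glue.
\end{proof}

\subsection{Complexity two}

\subsubsection{Local quotients}\label{setup}
Let $T=\GGm^d$ act faithfully on a smooth projective variety $X$ of dimension $d+2$. Then $k(X)=K(t_1,\dots,t_d)$, where $K=k(X)^T$ and the $t_j$ are homogeneous with degrees forming a basis of $\Lambda$. Assume that $X$ has an invariant morphism to a normal projective surface $S_0$ which induces $k(S_0)=K$.

For a frame at $b$, write $Y$ for the quotient of its domain and $y$ for the image of $b$. Then $Y$ is a normal surface, birational over $S_0$, and its germ at $y$ depends only on $b$. It is \'etale over the toric surface $V\git\bfD_L$. Each of its two toric boundary curves is the image of a coordinate divisor. If some $\chi_i$ is zero, the toric surface has a factor $\bbA^1$, and so $Y$ is smooth.

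\subsubsection{Adapted varieties}
Let $S\to S_0$ be a projective resolution, and let $D\subset S$ be a simple normal crossings divisor containing all exceptional curves. A \emph{nodal blow-up} $(S',D')$ is obtained from $(S,D)$ by repeatedly blowing up a node and taking the reduced preimage of the divisor. An invariant prime divisor of $X$ is \emph{marked} if its valuation is trivial on $K$ or restricts to a valuation with center in $D$. A parameter is marked if its divisor is.

We say that $X$ is \emph{adapted} to $(S,D)$ if for every closed point $b$:
\begin{itemize}
\item[(A1)] an open subset of some nodal blow-up maps properly and birationally onto a neighborhood of $y$ in $Y$;
\item[(A2)] there is a frame at $b$ in which every parameter is marked or has degree zero.
\end{itemize}

\begin{lemma}\label{adaptlem}
Let $X$ be adapted and let $X'\to X$ be an equivariant tower. Suppose that each closed point of $X$ has a frame as in (A2) in which $X'$ is the pullback of a modification involving only the marked parameters. Then $X'$ is adapted.
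\end{lemma}
\begin{proof}
Let $b'$ lie over $b$, and take $S'$ as in (A1) for $b$. Let $w$ be an invariant Laurent monomial in the marked parameters and the $u_j$. Its divisor on $Y$ consists of images of marked divisors. The curves of $S'$ contracted in $Y$ are contracted in $S_0$ as well. Hence, near the fiber over $y$, the divisor of $w$ on $S'$ is supported on $D'$.

The local quotient at $b'$ is a germ on the normalization of the graph of finitely many such functions $w$ over $Y$. Further blow-ups of nodes turn each $w$ into a morphism to $\PP^1$ near that fiber. This proves (A1).

There is a frame at $b'$ whose parameters are Laurent monomials in the marked parameters, together with functions of degree zero. A divisor of the first kind has a valuation which is monomial in the marked parameters. Either it vanishes on all $w$ as above, and then it is trivial on $K$, or its center on $S'$ lies in the divisor of some $w$. So it is marked, which proves (A2).
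\end{proof}

\subsubsection{The choice of $(S,D)$}\label{choice}
Cover $X$ by finitely many affine frames. Inverting sets of parameters gives finitely many affine open sets, and every germ $(Y,y)$ lies on the quotient of one of them. Choose $S$ dominating $S_0$ and projective compactifications of all these quotients. Blowing up further, choose $D$ so that the coordinate divisors of these frames and the components of all $\operatorname{div}(t_j)$ are marked. Then $X$ is adapted.

Factor $S\to S_0$ as $S=S_m\to\dots\to S_1\to S_0$. Here $S_1$ is the minimal resolution and, for $j\ge1$, $S_{j+1}$ is the blow-up of a point $s_j\in S_j$. For each $j\ge1$ take two general members of a very ample linear system on $S_{j+1}$ which has degree one on the exceptional curve. Their images $C_j,C'_j\subset S_j$ are smooth and transversal at $s_j$. We add the preimages of these members to $D$. By Bertini's theorem $D$ still has simple normal crossings, and $X$ remains adapted.

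\begin{lemma}\label{climb}
Let $X$ be any variety as in \S\ref{setup} which is adapted to this pair $(S,D)$, and suppose that $X\to S_j$ is a morphism for some $j<m$. Then there is an equivariant tower $X'\to X$ such that $X'$ is adapted and $X'\to S_{j+1}$ is a morphism.
\end{lemma}
\begin{proof}
Let $J$ be an ideal whose blow-up is $S_{j+1}\to S_j$. Write $J\cO_X=\cO_X(-H)I_0$, where $V(I_0)$ has codimension at least two, and let $I$ be the integral closure of $I_0$. It suffices to make $I$ invertible.

Let $b\in V(I)$ be a closed point. Then $J\cO_Y$ is not invertible at $y$. Recall two facts on surfaces. A smooth surface birational over $S_0$ maps to $S_1$. Also, a birational morphism of smooth surfaces lifts to the blow-up of the image of a point, locally at that point, unless it is a local isomorphism there. So there are two cases:
\begin{enumerate}
\item $Y$ is singular at $y$, and $J$ becomes invertible along the fiber over $y$ of the minimal resolution $\widetilde Y$.
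\item $j\ge1$, and $Y\to S_j$ is a local isomorphism taking $y$ to $s_j$. In this case let $\widetilde Y$ be the blow-up of $y$.
\end{enumerate}
In both cases, near $y$ the normalized blow-up of $J\cO_Y$ extracts some of the exceptional curves of $\widetilde Y$. In any frame, $\widetilde Y$ is the pullback of the minimal resolution of $V\git\bfD_L$, or of the blow-up of its origin. Hence the normalized blow-up of $J\cO_Y$ is pulled back from a toric surface $P\to V\git\bfD_L$.

Over $\CC$, the group $\Gamma$ fixes the origin and acts on the minimal resolution, or on the blow-up, preserving each exceptional curve. So it acts on $P$, and on the normalized graph $V'$ of $V\dto P$. By Lemma~\ref{stablem}, $V'\to V$ is stable. Its pullback is the normalized blow-up of $I$. Since $I$ is integrally closed and has no divisorial part, it is an intersection of valuation ideals of exceptional divisors of that blow-up. After shrinking, these are ideals $\cI_{\nu,c}$ with $\nu$ stable. Proposition~\ref{princ} now provides a tower $X'\to X$ making $I$ invertible.

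By Lemma~\ref{adaptlem}, it remains to find at each $b\in V(I)$ a frame all of whose parameters are marked. Start from a frame as in (A2). In case (1) it has no parameters of degree zero. In case (2), if two parameters have degree zero, replace them by equations of $C_j$ and $C'_j$. If only one has degree zero, replace it by an equation of one of $C_j,C'_j$ that is transversal to the other toric boundary curve.
\end{proof}

\begin{lemma}\label{snclem}
If $X$ is adapted and $X\to S$ is a morphism, then each closed point $b$ has a frame as in (A2) in which every marked divisor through $b$ is a coordinate divisor.
\end{lemma}
\begin{proof}
Near $y$, the normal surface $Y$ lies between $S$ and a nodal blow-up, so it is toroidal over $(S,D)$. Hence the reduced preimage $D_Y$ of $D$ has at most two components through $y$, and it has simple normal crossings if $Y$ is smooth.

Take a frame as in (A2), with $e$ parameters of degree zero. The other parameters are marked, so the $2-e$ toric boundary curves they define lie in $D_Y$. If $e>0$, then $Y$ is smooth, and we can choose the parameters of degree zero to include equations of the remaining components of $D_Y$. In either case $D_Y$ lies in the toric boundary.

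On the locus $\prod x_i\neq0$, the quotient map is a $T$-torsor over the complement of the toric boundary. So an invariant prime divisor through $b$ which is not a coordinate divisor dominates a curve through $y$ that does not lie in $D_Y$. It is therefore unmarked.
\end{proof}

\subsection{Toroidalization}
We give $Z=S\times(\PP^1)^d$ the boundary consisting of $D$ and the divisors $t_j=0,\infty$. A \emph{toroidal modification} of $Z$ is the modification given by a subdivision of the cone complex of this boundary \cite{KKMS}.

\begin{theorem}\label{torth}
Let $X_1$ and $X_2$ be as in \S\ref{setup}, possibly with different surfaces $S_0$, and let $\phi\colon X_1\dto X_2$ be an equivariant birational map. Then there are equivariant towers $X'_i\to X_i$ and a pair $(S,D)$ such that both $X'_i$ are toroidal modifications of $Z$, compatibly with $\phi$.
\end{theorem}
\begin{proof}
Identify the function fields by $\phi$, and make the choices of \S\ref{choice} for both varieties at once. Let $X$ be either of them. By Lemma~\ref{climb}, after a tower $X$ is adapted and maps to $S$.

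By Lemma~\ref{snclem}, the divisors of the $t_j$ lie in a simple normal crossings divisor with marked components. Monomial ideals can be principalized by blow-ups of strata \cite{Gow}, so such blow-ups turn all $t_j$ into morphisms. Lemmas~\ref{snclem} and \ref{adaptlem} show that $X$ stays adapted at each step. We now have a projective birational morphism $X\to Z$.

Let $H$ be an exceptional prime divisor of this morphism, with valuation $\nu$. It is invariant, so
$$\nu\Big(\sum_n f_nt^n\Big)=\min_n\nu(f_nt^n),\qquad f_n\in K.$$
The stabilizer of a general point $b\in H$ acts trivially on $H$. So a frame at $b$ has at most one parameter of non-zero degree, and such a parameter defines $H$. It follows that $H$ dominates $Y$ or a curve in $Y$. By (A1), $\nu|_K$ is trivial or is proportional to the valuation of a curve $C$ on a nodal blow-up $(S',D')$.

If $C\not\subset D'$, then $H$ is unmarked and $\nu(t_j)=0$ for all $j$. Then $\nu$ is the valuation of a divisor of $Z$, contrary to the choice of $H$. In the remaining cases, the formula shows that $\nu$ is monomial with respect to the boundary of $Z$.

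Since $Z$ is smooth, $X\to Z$ has a relatively ample divisor supported on exceptional divisors. So $X$ is the blow-up of an intersection of their valuation ideals. This ideal is monomial, and hence $X\to Z$ is a toroidal modification.
\end{proof}

\subsection{Threefolds}

\subsubsection{From fans to cone complexes}
A \emph{smooth star subdivision} inserts the sum of the primitive generators of a smooth cone; it corresponds to blowing up a stratum. By \cite[Theorem 2]{TZ}, two smooth fans in $\ZZ^3$ with the same support have a common refinement obtained from each by smooth star subdivisions.

\begin{lemma}\label{odalem}
The same holds for two smooth subdivisions $\Delta_1,\Delta_2$ of the cone complex $\Delta$ of a simple normal crossings divisor on a threefold.
\end{lemma}
\begin{proof}
Suppose that $\Delta_1$ and $\Delta_2$ agree on a union $\Theta$ of maximal cones of $\Delta$, and let $\sigma$ be another maximal cone. It suffices to make them agree on $\Theta\cup\sigma$.

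In both complexes, first star subdivide every three-dimensional cone lying in $\Theta$. Each three-dimensional cone in $\Theta$ is now the join of a two-dimensional cone $\tau$ with a ray outside the two-skeleton of $\Delta$. Next apply \cite{TZ} to the two fans supported on $\sigma$, and perform the resulting subdivisions in $\Delta_1$ and $\Delta_2$.

A center that lies in $\Theta$ lies in the two-skeleton. So each of the above joins is replaced by the join of the same ray with the final subdivision of $\tau$. If $\tau\subset\sigma$, this subdivision is the same in both complexes. Otherwise $\tau$ is not subdivided. So the complexes still agree on $\Theta$.
\end{proof}

\begin{theorem}\label{strongth}
Let $\phi\colon X_1\dto X_2$ be a birational map of smooth projective threefolds over $k$ which is equivariant for a non-trivial action of a torus. Then $\phi$ has a strong factorization.
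\end{theorem}
\begin{proof}
We may assume that the torus is $G=\GGm$ and acts faithfully. Choose a normal projective surface $S_0$ with function field $k(X_i)^G$. The map $X_i\dto S_0$ is given by finitely many invariant rational functions. Let $H_i$ be the union of the supports of their divisors.

We use canonical embedded resolution of surfaces \cite{CJS}, which holds in every characteristic. It gives a tower over $X_i$ on which the preimage of $H_i$ has simple normal crossings, and every automorphism of $(X_i,H_i)$ lifts to all stages. So this tower is $G$-equivariant. After further blow-ups of strata, $X_i\to S_0$ is a morphism.

By Theorem~\ref{torth}, after further towers both $X_i$ are toroidal modifications of one variety $Z$. They are smooth, so they correspond to smooth subdivisions of its cone complex. Lemma~\ref{odalem} provides a common tower over them.
\end{proof}

\end{document}
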